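\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Def}{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Finite speed of propagation for the sixth order thin film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$u_t=(u^nu_{xxxxx})_x,$$
which describes a viscous film beneath an elastic plate, in the whole range $0<n<5/2$ in which contact lines are expected to move. For every nonnegative $H^2$ datum of mass $M$ we construct a global nonnegative solution whose support advances by at most $C(M^nt)^{1/(n+6)}$ in time $t$. The solution is $C^2$ in space at almost every time, and on a circle it wets the whole substrate in finite time. For $1<n<5/2$ the bound on the support is shown to be optimal. When $0<n<2$ the proof couples local entropy and mass estimates. When $2\le n<5/2$ it couples local energy and mass estimates. In that range the analogue of the Bernis inequalities is false, and we replace it by a weak type estimate in time.
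\end{abstract}

\maketitle

\section{Introduction}

The sixth order thin film equation
\begin{equation}\label{eq}
u_t=(u^nu_{5x})_x,\qquad n>0,
\end{equation}
where $u_{kx}=\partial_x^ku$, governs the height of a viscous layer whose pressure is set by the bending of a plate lying on top of it. Equations of this form appear in the following settings:

\smallskip\noindent$(i)$ the isolation oxidation of silicon \cite{King};

\smallskip\noindent$(ii)$ the spreading of a blister of fluid under an elastic sheet \cite{LPN};

\smallskip\noindent$(iii)$ the hierarchy of degenerate parabolic equations of Bernis \& Friedman \cite{BF}, in which (\ref{eq}) follows the classical thin film equation
\begin{equation}\label{tfe}
u_t+(u^nu_{xxx})_x=0.
\end{equation}

The values $n=3$, $n=2$ and $n=1$ correspond to no slip, Navier slip and Darcy flow. The formal asymptotics of (\ref{eq}) were developed by Flitton \& King \cite{FK}. The value $n=5/2$ plays the part that $n=3$ plays for (\ref{tfe}). Indeed, power law travelling fronts have the form $c(x+Vt)_+^{5/n}$, and their curvature vanishes at the contact line only if $n<5/2$. The question addressed here is whether, for $0<n<5/2$, a compactly supported film spreads, and does so with finite speed of propagation (FSP).

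For (\ref{tfe}) the answer is classical. Strong solutions were obtained in \cite{BBD,BP} from a one parameter family of entropies. Bernis proved FSP for $0<n<2$ from local versions of these entropies \cite{B1}, and for $2\le n<3$ from a local energy estimate \cite{B2}. The latter rests on his integral inequalities \cite{B3}, which bound lower derivatives of powers of $u$ by the dissipation. A method based on functional inequalities was developed in \cite{HS,GS}. Novick-Cohen \& Shishkov \cite{NCS} used it to treat (\ref{tfe}) with backwards diffusion, and De Nitti \& Fischer \cite{DF} obtained sharp waiting time criteria in terms of the mass. Nonlocal equations of order less than four are treated in \cite{DLST,ST}.

Much less is known for (\ref{eq}). Nonnegative weak solutions go back to \cite{BF}; see also \cite{BLN}. The support was studied by Liu \cite{Liu}, and FSP of radial solutions by Li \& Liu \cite{LL}. The entropy of (\ref{eq}) is a multiple of $\int u^{2-n}$, and it controls the size of the film by itself only when $n<1$. We claim no novelty for FSP in that range. To the best of our knowledge, FSP has remained open for every $n\in[1,5/2)$, as has the existence of spreading solutions with compact support and zero contact curvature for $n\in[2,5/2)$.

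Both of the tools used for (\ref{tfe}) are missing. We have only one entropy, and it is infinite for compactly supported data when $n\ge2$. Moreover, the analogue of the Bernis inequalities is false. To see this, extend $v=x^2(1-x)^2$ with period one, mollify at scale $\delta$, and add $\delta^2$. The resulting smooth positive functions $v^\delta$ converge to $v$ in $C^2$, while
\begin{equation}\label{counter}
\int_0^1(v^\delta)^n(v^\delta_{5x})^2\,dx=O(\delta^{2n-3})\to0\qquad\text{if } n>3/2.
\end{equation}
Hence the dissipation at one instant does not control the oscillation of the film at that instant.

\smallskip
We prove that for every $0<n<5/2$ and every nonnegative $H^2$ datum $u_0$ of mass $M$ on a circle of length $L$, there is a global nonnegative solution such that
\begin{equation}\label{fsp}
u(x,t)=0\quad\text{whenever}\quad\dist(x,\supp u_0)\ge C\,(M^nt)^{1/(n+6)},
\end{equation}
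where $C$ depends only on $n$ (Theorems \ref{T4} and \ref{T5}). The solution is $C^2$ in space at almost every time, and it becomes everywhere positive in finite time. If $n>1$, this time is at most $CL^{n+6}M^{-n}$, so that (\ref{fsp}) is optimal up to the constant (Theorem \ref{T3}). The Cauchy problem is covered by Remark \ref{cauchy}.

The plan of the proof is taken from \cite[\S5]{NCS}, which builds on \cite{GS}. A local estimate for high derivatives is coupled with a local estimate for a low power of $u$, here the mass. The resulting system of inequalities is superlinear, and is iterated on nested sets. We carry out the last iteration on shrinking intervals, as in \cite{DF}.

The main new ingredient is Theorem \ref{T2}, which replaces the Bernis inequalities when $n\ge2$. The profile $v$ above has a jump in $v_{xxx}$ at each zero. Such a neck consumes entropy at a fixed positive rate. The entropy stored in a quadratic neck is finite exactly when $n<5/2$, so the profile cannot persist. A blow up argument, in the spirit of Simon's proof of the Schauder estimates \cite{Simon}, turns this observation into a bound on a H\"older seminorm of $u_{xx}$ by the maximal function in time of the dissipation. This maximal function is only in weak $L^1$, but that suffices.

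Our results concern the solutions constructed in \S2; uniqueness is not known. We do not treat $n\ge5/2$, where the contact line is not expected to move.

Weak solutions are constructed in \S2. Local estimates, regularity and spreading are the subject of \S3. FSP is proved in \S4 for $0<n<2$ and in \S5 for $2\le n<5/2$. Two auxiliary lemmas are collected in the Appendix.

\section{Weak solutions}

\noindent{\bf Notation.} Let $\T=\R/L\mathbb Z$ and $Q_T=\T\times(0,T)$. Functions on $\T$ are identified with periodic functions on $\R$. We write $B_r(x)=(x-r,x+r)$ and $B_r=B_r(0)$, and $[\,\cdot\,]_{\gamma,I}$ is the H\"older seminorm on $I$. Expressions such as $u^nu_{5x}$ are set to zero where $u=0$. Positive constants $C$ and exponents $a$ may change from line to line. In \S\S4--5 they depend only on $n$, unless a subscript indicates otherwise.

\smallskip
We assume that
\begin{equation}\label{ic}
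u_0\in H^2(\T),\qquad u_0\ge0,\qquad M:=\int_\T u_0\,dx>0.
\end{equation}

\begin{Def}
A nonnegative function $u\in C(\T\times[0,\infty))\cap L^\infty(0,\infty;H^2(\T))$ is a weak solution of (\ref{eq}) if

\noindent(a) $u$ is smooth on $P=\{u>0,\ t>0\}$ and $u^{n/2}u_{5x}\in L^2(P)$;

\noindent(b) $u_t+J_x=0$ in the sense of distributions, where $J=-u^nu_{5x}$;

\noindent(c) $u(\cdot,0)=u_0$.
\end{Def}

Let $u_0^b=u_0*\varrho_b+b$, where $\varrho_b$ is a standard mollifier supported in $B_b$. For $0<n<2$ we regularize the mobility, following \cite{BF}:
\begin{equation}\label{P1}
u_t=(f_\eps(u)u_{5x})_x,\qquad f_\eps(s)=(s^{-n}+\eps s^{-4})^{-1},\qquad u(\cdot,0)=u_0^b,\quad b=\eps^{1/4}.
\end{equation}
For $2\le n<5/2$ it is important to leave the entropy unchanged. We therefore add a repulsive potential instead, as in \cite{BGW}:
\begin{equation}\label{P2}
u_t=(u^np_x)_x,\qquad p=u_{4x}-2\eps u^{-3},\qquad u(\cdot,0)=u_0^b.
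\end{equation}

For $\lambda>0$ and $n\ge1$, define $G_\lambda$ by $G_\lambda''(s)=s^{-n}$ and $G_\lambda(\lambda)=G_\lambda'(\lambda)=0$. For $n<1$, set $G_\lambda(s)=s^{2-n}/((1-n)(2-n))$. In all cases
$$G_\lambda\ge0,\qquad G_\lambda(s)=\lambda^{2-n}G_1(s/\lambda),\qquad s\le2+CG_1(s),$$
and $G_1(0+)$ is finite if and only if $n<2$.

\begin{Theorem}\label{T1}
Let $0<n<5/2$ and assume (\ref{ic}). The problems (\ref{P1}) and (\ref{P2}) have global smooth positive solutions $u_\eps$.

If $n<2$, then along a sequence $\eps\to0$ the $u_\eps$ converge locally uniformly to a weak solution $u$ with datum $u_0$.

If $n\ge2$, then for fixed $b$ and along a sequence $\eps\to0$ they converge locally uniformly to a weak solution $u^b$ with datum $u_0^b$. Along a sequence $b\to0$, the $u^b$ converge locally uniformly to a weak solution $u$ with datum $u_0$.

In both cases $u$ conserves mass, and for all $t$
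\begin{equation}\label{en}
\tfrac12\int_\T u_{xx}^2(x,t)\,dx+\int_{Q_t}u^nu_{5x}^2\le\tfrac12\int_\T u_{0xx}^2\,dx.
\end{equation}
\end{Theorem}

\begin{proof}
The argument is that of \cite{BF}. Smooth positive solutions exist for a short time \cite{E}, and they conserve mass. For (\ref{P1}) they satisfy
\begin{equation}\label{id1}
\frac d{dt}\int_\T\tfrac12u_{xx}^2=-\int_\T f_\eps(u)u_{5x}^2,\qquad
\frac d{dt}\int_\T\Bigl(G_\lambda(u)+\frac{\eps}{6u^2}\Bigr)=-\int_\T u_{xxx}^2.
\end{equation}
For (\ref{P2}) they satisfy
\begin{equation}\label{id2}
\frac d{dt}\int_\T\Bigl(\tfrac12u_{xx}^2+\frac{\eps}{u^2}\Bigr)=-\int_\T u^np_x^2,\qquad
\frac d{dt}\int_\T G_1(u)=-\int_\T\Bigl(u_{xxx}^2+\frac{6\eps u_x^2}{u^4}\Bigr).
\end{equation}
Thus $u_\eps$ is bounded in $L^\infty(H^2)$ and its flux is bounded in $L^2$. It follows that $u_\eps$ and $u_{\eps x}$ are H\"older continuous in $(x,t)$, uniformly as $\eps\to0$. For fixed $\eps$, the Lipschitz bound and the bound on $\int u_\eps^{-2}$ give a positive lower bound for $u_\eps$. By Schauder theory the solution is then global.

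A subsequence converges locally uniformly. By the interior Schauder estimates it converges smoothly on compact subsets of the positivity set of the limit. In the case (\ref{P2}) this holds up to $t=0$, since the datum is smooth and positive. The $L^2$ norm of the flux over $\{u_\eps<\eta\}$ is $O(\eta^{n/2})$, so the limit is a weak solution. The same reasoning applies to the limit $b\to0$. Finally, (\ref{en}) follows by lower semicontinuity.
\end{proof}

From now on, a \emph{limit solution} is any function $u$ obtained as in Theorem \ref{T1}. For $2\le n<5/2$, a \emph{prewetted solution} is any limit as $\eps\to0$ of solutions of the equation in (\ref{P2}) with a fixed smooth positive periodic datum. The $u^b$ are prewetted solutions. For $h,d>0$, the change of variables
\begin{equation}\label{scal}
\tilde u(z,s)=h^{-1}u(x_0\pm dz,\ d^6h^{-n}s)
\end{equation}
preserves (\ref{eq}). In (\ref{P1}) and (\ref{P2}) it changes the period and the datum, and multiplies $\eps$ by a fixed factor. In particular it preserves the class of prewetted solutions.

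\begin{Lemma}\label{pot}
Let $u$ be a prewetted solution and $T<\infty$. Then $w_\eps=\eps^{1/2}/u_\eps\to0$ in $L^4(Q_T)$, the $u_\eps$ are bounded in $L^2(0,T;H^3)$, and $u_\eps\to u$ in $L^2(0,T;H^2)$.
\end{Lemma}

\begin{proof}
By (\ref{id2}), $w_\eps$ is bounded in $L^\infty(L^2)\cap L^2(H^1)$, and hence in $L^6(Q_T)$. Also $|\{u_\eps(\cdot,t)<\eta\}|\le C/G_1(\eta)$ for $\eta<1$, and $G_1(0+)=\infty$. So $w_\eps\to0$ in measure, and therefore in $L^4$. The bound in $L^2(H^3)$ is contained in (\ref{id2}), and the last claim follows by interpolation.
\end{proof}

By Helly's theorem we may assume that $\int_\T(\frac12u_{\eps xx}^2+\eps u_\eps^{-2})\,dx$ converges for every $t$ to a nonincreasing function $e(t)$. Lemma \ref{pot} and (\ref{id2}) then give
\begin{equation}\label{e}
\tfrac12\int_\T u_{xx}^2(x,t)\,dx\le e(t),\ \text{ with equality for a.e. } t,\qquad\int_t^\infty\!\!\int_\T u^nu_{5x}^2\le e(t).
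\end{equation}

\section{Strong entropy-energy solutions}

Up to Theorem \ref{T3}, we assume that $2\le n<5/2$ and that $u$ is a prewetted solution. We write $G=G_1$ and
$$\gamma=\frac{5-2n}{n+2}\in(0,\tfrac14],\qquad\text{so that}\quad(2+\gamma)(n+2)=9.$$
Let $\mathcal T$ be the set of $t>0$ at which $\liminf_{\eps\to0}\|u_\eps(\cdot,t)\|_{H^3}<\infty$. It has full measure by Fatou's lemma, and $u(\cdot,t)\in H^3\subset C^{2,\gamma}$ for $t\in\mathcal T$.

We shall use the following observation. Fix $\sigma\in(n-2,\frac12)$, so that $G(s)\le C(1+s^{-\sigma})$ for bounded $s$. Suppose that $v\ge0$ is bounded and $v_{xx}\ge A>0$ on an interval, and let $x_*$ be its minimum point. Then $v\ge A(x-x_*)^2/2$, and so
\begin{equation}\label{neck}
G(v)\le C(1+|x-x_*|^{-2\sigma}),\qquad 2\sigma<1.
\end{equation}
Here $C$ depends only on $n$, $A$ and $\sup v$.

\begin{Lemma}[Local entropy estimate]\label{ent}
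Let $t_0\in\mathcal T$, $t_1>t_0$ and $\alpha<\beta$. Suppose that $u_{xx}(\cdot,t_0)>0$ on $[\alpha,\beta]$ and that $u>0$ on $\{\alpha,\beta\}\times[t_0,t_1]$. Then
\begin{equation}\label{entineq}
\int_{t_0}^{t_1}\Bigl[u_xu_{4x}-u_{xx}u_{xxx}-G'(u)u^nu_{5x}\Bigr]_{x=\alpha}^{x=\beta}dt\le\int_\alpha^\beta G(u(x,t_0))\,dx.
\end{equation}
\end{Lemma}

\begin{proof}
Solutions of (\ref{P2}) satisfy
$$\frac d{dt}\int_\alpha^\beta G(u)+\int_\alpha^\beta\Bigl(u_{xxx}^2+\frac{6\eps u_x^2}{u^4}\Bigr)+\Bigl[u_xu_{4x}-u_{xx}u_{xxx}-G'(u)u^np_x\Bigr]_\alpha^\beta=0.$$
Integrate over $(t_0,t_1)$, and discard the second term and the entropy at time $t_1$, which are nonnegative. The boundary terms converge as $\eps\to0$, because the convergence is smooth where $u>0$. Along a subsequence, $u_\eps(\cdot,t_0)\to u(\cdot,t_0)$ in $C^2$. By (\ref{neck}) the functions $G(u_\eps(\cdot,t_0))$ are then uniformly integrable on $[\alpha,\beta]$, so their integrals converge as well.
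\end{proof}

\begin{Lemma}[Local energy estimate]\label{locen}
For every smooth $\zeta\ge0$ on $\T$ and every $t>0$,
\begin{multline}\label{locenineq}
\tfrac12\int_\T\zeta u_{xx}^2(x,t)\,dx+\int_{Q_t}\zeta u^nu_{5x}^2\le\tfrac12\int_\T\zeta u_{xx}^2(x,0)\,dx\\
-\int_{Q_t}u^nu_{5x}\,(3\zeta_xu_{4x}+3\zeta_{xx}u_{xxx}+\zeta_{xxx}u_{xx}).
\end{multline}
\end{Lemma}

\begin{proof}
In this proof $u$ stands for $u_\eps$, and $C$ is independent of $\eps$ and $\eta$. We have
\begin{multline*}
\frac d{dt}\int_\T\zeta\Bigl(\tfrac12u_{xx}^2+\frac\eps{u^2}\Bigr)+\int_\T\zeta u^np_x^2\\
=-\int_\T u^np_x\,(3\zeta_xu_{4x}+3\zeta_{xx}u_{xxx}+\zeta_{xxx}u_{xx}-2\eps\zeta_xu^{-3}).
\end{multline*}
After integration in time, the left side is lower semicontinuous. On the right, $u^{n/2}p_x$ is bounded in $L^2$. Since $n\ge2$, Lemma \ref{pot} gives
\begin{equation}\label{pu}
u^{n/2}|p-u_{4x}|=2\eps u^{n/2-3}\le Cw_\eps^2\to0\quad\text{in }L^2(Q_t).
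\end{equation}
The convergence is smooth where the limit is positive. It therefore remains to show, for $k=2,3,4$, that the $L^2$ norm of $u^{n/2}u_{kx}$ over $\{u<\eta\}$ tends to zero as first $\eps\to0$ and then $\eta\to0$. For $k=2,3$ this follows from the bound in $L^2(H^3)$.

For $k=4$, let $\chi=\chi_0(u/\eta)$, where $\chi_0$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $X=\int_{Q_t}\chi^2u^np^2$. By (\ref{pu}) and an integration by parts,
$$X\le CX^{1/2}\|w_\eps^2\|_{L^2}+\int_{Q_t}\chi^2u^n|p_xu_{xxx}|+C\int_{Q_t}\chi u^{n-1}|u_x\,p\,u_{xxx}|.$$
Since $u\ge0$ and $u_x$ is bounded in $C^{1/2}$, we have $0\le u-\ell|u_x|+C\ell^{3/2}$ for all $\ell>0$. Hence $|u_x|\le Cu^{1/3}$, and
$$X\le CX^{1/2}\bigl(\|w_\eps^2\|_{L^2}+\eta^{1/3}\bigr)+C\eta.$$
Together with (\ref{pu}), this proves the claim.
\end{proof}

The next lemma says that a nontrivial profile must dissipate a definite amount of energy, if not at once then within a bounded time.

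\begin{Lemma}\label{rigid}
There exists $\Lambda\ge2$, depending only on $n$, with the following property. Let $u$ be a prewetted solution of any period, let $t_0\in\mathcal T$, and suppose that
\begin{equation}\label{norm}
[u_{xx}(\cdot,t_0)]_{\gamma,B_\Lambda}\le2,\qquad|u_{xx}(1,t_0)-u_{xx}(0,t_0)|=1.
\end{equation}
Then $D(t)=\int_{B_\Lambda}u^nu_{5x}^2\,dx$ satisfies
\begin{equation}\label{cost}
D(t_0)+\int_{t_0}^{t_0+\Lambda}D(t)\,dt\ge\frac1\Lambda.
\end{equation}
\end{Lemma}

\begin{proof}
Suppose not. For each integer $j\ge2$ let $u^j$ be a counterexample with $\Lambda=j$, and shift time so that $t_0=0$. Write $v^j=u^j(\cdot,0)=q^j+y^j$, where $q^j$ is the quadratic Taylor polynomial of $v^j$ at $0$. Along a subsequence, $y^j\to y$ in $C^2_{loc}(\R)$. Here $[y_{xx}]_{\gamma,\R}\le2$ and $y_{xx}$ is not constant.

\smallskip\noindent\emph{Step 1: the $q^j$ are bounded.}
Otherwise, along a subsequence, $q^j/\|q^j\|$ tends to a nonzero polynomial of degree at most two. This polynomial is nonnegative, so it has at most one real zero. Away from that point, $v^j\to\infty$ locally uniformly. Since (\ref{cost}) fails, $y_{5x}=0$ away from that point. On each of the two half lines, $y_{xx}$ is thus a polynomial of growth $O(|x|^\gamma)$, and hence a constant. By continuity $y_{xx}$ is constant on $\R$, which is a contradiction.

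\smallskip\noindent\emph{Step 2: the limit has a neck.}
We may now assume that $v^j\to v\ge0$ in $C^2_{loc}(\R)$. Then $[v_{xx}]_{\gamma,\R}\le2$, the function $v_{xx}$ is not constant, and $v_{5x}=0$ on $\{v>0\}$. At a finite endpoint of a component of $\{v>0\}$ we have $v=v_x=0$. Consequently:
\begin{itemize}
\item on a bounded component $(z_1,z_2)$, $v=c(x-z_1)^2(x-z_2)^2$ with $c>0$;
\item on an unbounded component $v$ is at most quadratic, by the growth bound, and $v=c(x-z)^2$ with $c>0$ if the component has an endpoint $z$.
\end{itemize}
In both cases $v_{xx}>0$ at each finite endpoint. Every such endpoint is therefore an isolated zero, shared by two components. If there were no bounded component, the continuous function $v_{xx}$ would be constant. So there is a bounded component. Let $z$ be its right endpoint. The formulas above give
$$v_{xx}(z)>0,\qquad v_{xxx}(z-)>0,\qquad v_{xxx}(z+)\le0.$$
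Hence $\mathcal B=v_xv_{4x}-v_{xx}v_{xxx}$ satisfies $\mathcal B(z+)>\mathcal B(z-)$.

Set $I_-=[z-2\eta,z-\eta]$ and $I_+=[z+\eta,z+2\eta]$. Fix $\eta>0$ so small that $v_{xx}>0$ on $[z-2\eta,z+2\eta]$ and
\begin{equation}\label{jump}
\mathcal B(\beta)-\mathcal B(\alpha)\ge c_0>0\qquad\text{for all }\alpha\in I_-,\ \beta\in I_+.
\end{equation}

\smallskip\noindent\emph{Step 3: the flanks do not move.}
Fix $T<\infty$, and let $I$ be $I_-$ or $I_+$. We claim that
\begin{equation}\label{flank}
u^j\to v\quad\text{uniformly on }I\times[0,T]\text{ and in }L^2(0,T;H^5(I)).
\end{equation}
Let $c=\frac12\min_Iv>0$. For large $j$, let $T_j\in(0,T]$ be maximal such that $|u^j-v|\le c$ on $I\times[0,T_j]$. On this set $u^j$ is bounded above and below. Since (\ref{cost}) fails, the $L^2(I\times(0,T_j))$ norms of $u^j_{5x}$ and of the flux $J^j$ tend to zero. Define
$$V^j(x,t)=\int_{\min I}^x(v^j-v)\,d\xi-\int_0^tJ^j(x,s)\,ds.$$
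Then $V^j_x=u^j-v$, $V^j_t=-J^j$ and $V^j_{6x}=u^j_{5x}$. Moreover $V^j(\cdot,0)\to0$ in $H^3(I)$. It follows that the norms of $V^j$ in $H^1(0,T_j;L^2(I))$ and in $L^2(0,T_j;H^6(I))$ tend to zero.

Extend $V^j$ to $x\in\R$ by a linear operator which is bounded on $L^2$, $H^3$ and $H^6$. On $\R$ we have $\frac d{dt}\|V\|_{H^3}^2\le C\|V_t\|_{L^2}\|V\|_{H^6}$. Therefore $\sup_{t\le T_j}\|V^j\|_{H^3(I)}\to0$. This forces $T_j=T$ for large $j$, and (\ref{flank}) follows.

\smallskip\noindent\emph{Step 4: the entropy runs out.}
For large $j$, Lemma \ref{ent} applies to $u^j$ on $[0,T]$ for all $\alpha\in I_-$ and $\beta\in I_+$. Average (\ref{entineq}) over $\alpha$ and $\beta$. By (\ref{flank}) and (\ref{jump}), the left side tends to a limit which is at least $c_0T$. By (\ref{neck}), the right side is bounded by a constant independent of $j$ and $T$. This is impossible for large $T$.
\end{proof}

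We can now state our substitute for the Bernis inequalities.

\begin{Theorem}\label{T2}
Let $2\le n<5/2$ and let $u$ be a prewetted solution. Let $I$ be a bounded open interval, let $0\le t_1<t_2$, and set
$$F=\esssup_{t_1<t<t_2}\int_Iu_{xx}^2\,dx+\int_{t_1}^{t_2}\!\!\int_Iu^nu_{5x}^2\,dx\,dt.$$
There is a function $\Theta\ge0$ on $(t_1,t_2)$ such that
\begin{equation}\label{weak}
\int_{t_1}^{t_2}\Theta^\theta\,dt\le C_\theta\,(t_2-t_1)^{1-\theta}F^\theta\qquad\text{for all }0<\theta<1,
\end{equation}
and such that the following holds for almost every $t$. Let $d=|x-y|>0$ and $k=d^{-\gamma}|u_{xx}(x,t)-u_{xx}(y,t)|$. If
$$B_{\Lambda d}(x)\subset I\qquad\text{and}\qquad[u_{xx}(\cdot,t)]_{\gamma,B_{\Lambda d}(x)}\le2k,$$
then $k^{n+2}\le C\,\Theta(t)$, where $C$ depends only on $n$.
\end{Theorem}

\begin{proof}
Put $D_I(t)=\int_Iu^nu_{5x}^2\,dx$ and
$$\Theta(t)=\sup_{0<\tau\le t_2-t}\frac1\tau\int_t^{t+\tau}D_I\,ds+\frac F{t_2-t}.$$
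The Hardy--Littlewood inequality gives $|\{\Theta>s\}|\le CF/s$, which implies (\ref{weak}). Almost every $t$ belongs to $\mathcal T$ and satisfies $D_I(t)\le\Theta(t)$ and $\int_Iu_{xx}^2\,dx\le F$. Fix such a $t$, and suppose that $k>0$.

Apply (\ref{scal}) with $h=kd^{2+\gamma}$, choosing the origin and the sign so that $x$ and $y$ go to $0$ and $1$. The rescaled solution satisfies (\ref{norm}). The unit of time is $\tau_0=d^6h^{-n}$. The units of the dissipation rate and of the energy are
$$h^{n+2}d^{-9}=k^{n+2}\qquad\text{and}\qquad h^2d^{-3}=k^{n+2}\tau_0.$$
If $\Lambda\tau_0\le t_2-t$, then (\ref{cost}) gives $\Lambda^{-1}\le(1+\Lambda)k^{-n-2}\Theta(t)$, as required.

Suppose instead that $\Lambda\tau_0>t_2-t$. By (\ref{norm}), $|\tilde u_{zz}|\ge1/4$ on an interval of radius $8^{-1/\gamma}$ about $0$ or $1$. Hence $k^{n+2}\tau_0\le CF$, and so $k^{n+2}\le CF/(t_2-t)\le C\Theta(t)$.
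\end{proof}

\begin{Theorem}\label{T3}
Let $0<n<5/2$ and let $u$ be a limit solution. Then $u(\cdot,t)\in C^2(\T)$ for almost every $t>0$, and $u(\cdot,t)\to M/L$ uniformly as $t\to\infty$. If $n>1$, there is a constant $C$, depending only on $n$, such that $u(\cdot,t)>0$ on $\T$ for all $t\ge CL^{n+6}M^{-n}$.
\end{Theorem}

\begin{proof}
By (\ref{scal}) we may take $L=M=1$. Then $\|u-1\|_{L^\infty}\le C\|u_{xx}\|_{L^2}$.

Let $n<2$. By (\ref{id1}),
$$\limsup_{\eps\to0}\int_0^\infty\!\!\int_\T u_{\eps xxx}^2\le S_0:=\int_\T G_1(u_0)\,dx<\infty.$$
So $u(\cdot,t)\in H^3\subset C^2$ for almost every $t$. The monotonicity of the energy of $u_\eps$ and Poincar\'e's inequality give $\int_\T u_{xx}^2(x,t)\,dx\le CS_0/t$. If $n>1$, then $G_1(s)\le C(1+s)$, so that $S_0\le C$. This proves all the claims.

Let $n\ge2$, and apply Theorem \ref{T2} to $u^b$ with $I=B_{\Lambda+1}$. By (\ref{e}), $F\le Ce(t_1)$. By periodicity we can choose $x\in[0,1]$ and $d\le1/2$ such that $2k\ge[u^b_{xx}]_{\gamma,\R}$. Thus
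\begin{equation}\label{glob}
[u^b_{xx}(\cdot,t)]_{\gamma,\R}^{n+2}\le C\Theta(t)\qquad\text{for a.e. }t\in(t_1,t_2).
\end{equation}
Taking $t_1=0$, we see from (\ref{weak}) that $\int_0^T[u^b_{xx}]_{\gamma,\R}\,dt$ is bounded uniformly in $b$. By Fatou's lemma, $u(\cdot,t)\in C^{2,\gamma}$ for almost every $t$.

Next take $(t_1,t_2)=(t/2,t)$. By (\ref{weak}), $\Theta\le Ce(t/2)/t$ on a set of positive measure. We also have $e\le C[u^b_{xx}]_{\gamma,\R}^2$ almost everywhere, since $u^b_{xx}$ has mean zero. As $e$ is nonincreasing, (\ref{glob}) yields
$$e(t)\le C\bigl(e(t/2)/t\bigr)^{2/(n+2)}.$$
The function $Y(t)=t^{2/n}e(t)$ is bounded on bounded intervals and satisfies $Y(t)\le CY(t/2)^{2/(n+2)}$. Hence $Y\le C$. Letting $b\to0$, we obtain $\int_\T u_{xx}^2(x,t)\,dx\le Ct^{-2/n}$, with $C$ depending only on $n$. This completes the proof.
\end{proof}

\begin{Remark}
At almost every time, $u=u_x=u_{xx}=0$ at the endpoints of each dry interval. This rules out the drops $c(\ell^2-x^2)_+^2$, which are stationary weak solutions.
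\end{Remark}

\section{Finite speed of propagation (strong slippage: $0<n<2$)}

We borrow the terms strong and weak slippage from the theory of (\ref{tfe}). In both regimes, FSP is a consequence of the following property of limit solutions.

\medskip\noindent$(\mathrm R)$ \emph{For every $\kappa\in(0,1)$ there exists $\tau=\tau(n,\kappa)\in(0,1]$ such that, if $m>0$ and}
$$u_0=0\ \text{ on }B_R(x_0),\qquad\sup_{t\le T}\int_{B_R(x_0)}u\,dx\le m,\qquad Tm^n\le\tau R^{n+6},$$
\emph{then} $\displaystyle\sup_{t\le T}\int_{B_{R/2}(x_0)}u\,dx\le\kappa m$.

\medskip
Note that $2R<L$ here, because $u_0\not\equiv0$. In proving (R) we may assume, by (\ref{scal}), that $x_0=0$, $R=m=1$ and $T\le\tau$.

\begin{Lemma}\label{R1}
Property $(\mathrm R)$ holds if $0<n<2$.
\end{Lemma}

\begin{proof}
We work with the rescaled solutions $u=u_\eps$ of (\ref{P1}). For small $\eps$ their mass in $B_1$ is at most $2$ up to time $T$. Their initial value on $B_{7/8}$ is a constant $b'$, where $b'\to0$ and $\eps/b'^2\to0$.

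Fix $\lambda\in(0,1)$, and put $\Phi(s)=G_\lambda(s)+\eps/(6s^2)$ and $\psi=f_\eps\Phi'$. Since $f_\eps\Phi''=1$,
\begin{equation}\label{locent}
\frac d{dt}\int\zeta\Phi(u)+\int\zeta u_{xxx}^2=-\int u_{xxx}\bigl(2\zeta_xu_{xx}+\zeta_{xx}u_x+(\zeta_x\psi(u))_{xx}\bigr).
\end{equation}
Let $q=\max\{n,9/8\}<2$. From $f_\eps\le s^n$ and $\eps f_\eps\le s^4$ we get $|\psi|\le s^n|G_\lambda'|+s/3$. Moreover
$$\psi'=\frac{f_\eps'}{f_\eps}\psi+1,\qquad\psi''=\frac{f_\eps''}{f_\eps}\psi+\frac{f_\eps'}{f_\eps},\qquad s|f_\eps'|+s^2|f_\eps''|\le Cf_\eps.$$
Hence, uniformly in $\eps$,
\begin{equation}\label{psi}
|\psi|+s|\psi'|+s^2|\psi''|\le C_\lambda(s^{7/8}+s^q).
\end{equation}
The exponents $7/8$ and $9/8$ serve to absorb the logarithm which appears when $n=1$.

Let $1/2\le r<\rho\le3/4$ and $\delta=\rho-r$. Choose cutoff functions $\zeta$ and $\omega$ with values in $[0,1]$ and with $j$th derivatives $O(\delta^{-j})$. We take $\zeta=1$ on $B_r$ and supported in $B_{r+\delta/2}$, and $\omega=1$ on $B_{r+\delta/2}$ and supported in $B_\rho$. Set
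$$v=\omega u,\qquad W=v+|v_{xx}|+v_x^2/v,\qquad\Sigma(t)=1+\int_{B_\rho}u_{xxx}^2\,dx.$$
The mass bound gives $\|v\|_{L^1}\le2$ and $\|v_{xxx}\|_{L^2}\le C\delta^{-3}\Sigma^{1/2}$. By the Gagliardo--Nirenberg inequalities,
$$\|v\|_{L^\infty}\le C\delta^{-a}\Sigma^{1/7},\qquad\|v\|_{L^2}+\|v_{xx}\|_{L^2}\le C\delta^{-a}\Sigma^{5/14}.$$
Lemma \ref{A2} then gives, with integrals taken over $\{v>0\}$,
$$\|W\|_{L^2}\le C\delta^{-a}\Sigma^{5/14},\qquad\|v^{-1/8}W\|_{L^2}\le C\delta^{-a}\Sigma^{19/56}\le C\delta^{-a}\Sigma^{5/14}.$$
On the support of $\zeta$ we have $u=v$ and $|v_x|\le W$. By (\ref{psi}), the bracket on the right of (\ref{locent}) is at most $C_\lambda\delta^{-3}(v^{-1/8}+v^{q-1})W$ in absolute value. The right side of (\ref{locent}) is therefore at most $C_\lambda\delta^{-a}\Sigma^\theta$, where
$$\theta=\frac12+\frac5{14}+\frac{q-1}7=\frac{5+q}7<1.$$

Now let
$$H(r)=\sup_{t\le T}\int_{B_r}G_\lambda(u)\,dx+\int_0^T\!\!\int_{B_r}u_{xxx}^2\,dx\,dt.$$
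The initial value of $\int\zeta\Phi(u)$ is at most $C\lambda^{2-n}+o(1)$ as $\eps\to0$. Integrating (\ref{locent}) in time and using Young's inequality, we find that
$$H(r)\le\tfrac12H(\rho)+C\lambda^{2-n}+o(1)+C_\lambda(\rho-r)^{-a}T.$$
Lemma \ref{A1} gives $H(1/2)\le C\lambda^{2-n}+o(1)+C_\lambda T$. Since $s\le2\lambda+C\lambda^{n-1}G_\lambda(s)$, the limit solution satisfies
$$\sup_{t\le T}\int_{B_{1/2}}u\,dx\le C\lambda+C_\lambda T.$$
It remains to choose first $\lambda$ and then $\tau$ small.
\end{proof}

\begin{Theorem}\label{T4}
Let $0<n<2$ and let $u_0$ satisfy (\ref{ic}). Then every limit solution satisfies (\ref{fsp}), with a constant depending only on $n$.
\end{Theorem}

\begin{proof}
Take $\kappa=2^{-1-6/n}$ in (R). If the hypotheses of (R) hold for the pair $(R,m)$, they then hold for $(R/2,\kappa m)$, with the same $T$. By induction,
$$\sup_{t\le T}\int_{B_{2^{-j}R}(x_0)}u\,dx\le2^{-j}\,2^{-6j/n}m\qquad\text{for all }j.$$
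Since $u$ is continuous, $u(x_0,t)=0$ for $t\le T$. By conservation of mass, the hypotheses hold with $m=M$ and $R=(TM^n/\tau)^{1/(n+6)}$ whenever $\dist(x_0,\supp u_0)\ge R$.
\end{proof}

\section{Finite speed of propagation (weak slippage: $2\le n<5/2$)}

We first estimate the terms on the right of (\ref{locenineq}) by the $C^2$ norm of the solution.

\begin{Lemma}\label{static}
Let $n\ge2$, and let $I$ be an interval of length at most $2$. Let $v\in C^2(\bar I)$ be nonnegative and smooth on $\{v>0\}$, and put $N=\|v\|_{C^2(\bar I)}$. Let $0<\delta\le1$, and let $\varphi$ be smooth, with $0\le\varphi\le1$, $|\varphi_x|\le C/\delta$, and support in $I$ at distance at least $\delta/4$ from $\partial I$. Then
$$\int\varphi^2v^nv_{xxx}^2+\int\varphi^4v^nv_{4x}^2\le C\delta^{-4}N^{n+2}+CN^{\frac{n+2}3}\Bigl(\int\varphi^6v^nv_{5x}^2\Bigr)^{2/3}.$$
\end{Lemma}

\begin{proof}
By homogeneity we may take $N=1$. On the support of $\varphi$ we have $0\le v-\ell|v_x|+\ell^2/2$ for $0<\ell\le\delta/4$. Choosing $\ell=\delta v^{1/2}/4$ gives Glaeser's inequality $|v_x|\le C\delta^{-1}v^{1/2}$.

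Let $\chi_0$ be as in Lemma \ref{locen}, with values in $[0,1]$, and put $\phi=\varphi\,(1-\chi_0(v/\eta))$. Then $\phi$ has compact support in $\{v>0\}$, and $|\phi_x|\le C\delta^{-1}v^{-1/2}$ uniformly in $\eta$. Define
$$X_3=\int\phi^2v^{n-1}v_{xxx}^2,\qquad X_4=\int\phi^4v^nv_{4x}^2,\qquad X_5=\int\phi^6v^nv_{5x}^2.$$
We have $|(\phi^2v^{n-1})_x|\le C\delta^{-1}\phi v^{n-3/2}$ and $|(\phi^4v^n)_x|\le C\delta^{-1}\phi^3v^{n-1/2}$. We integrate by parts, and use $|v_{xx}|\le1$ and $v^{n-2}\le1$, to obtain
\begin{align*}
X_3&=-\int\phi^2v^{n-1}v_{xx}v_{4x}-\int(\phi^2v^{n-1})_xv_{xx}v_{xxx}\le CX_4^{1/2}+C\delta^{-1}X_3^{1/2},\\
X_4&=-\int\phi^4v^nv_{xxx}v_{5x}-\int(\phi^4v^n)_xv_{xxx}v_{4x}\le X_3^{1/2}X_5^{1/2}+C\delta^{-1}X_3^{1/2}X_4^{1/2}.
\end{align*}
Thus $X_3\le C(X_4^{1/2}+\delta^{-2})$ and $X_4\le C(X_3^{1/2}X_5^{1/2}+\delta^{-2}X_3)$. Young's inequality gives $X_3+X_4\le C(\delta^{-4}+X_5^{2/3})$. The lemma follows on letting $\eta\to0$, since $v^n\le v^{n-1}$.
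\end{proof}

\begin{Lemma}\label{R2}
Property $(\mathrm R)$ holds if $2\le n<5/2$.
\end{Lemma}

\begin{proof}
We work with the rescaled prewetted solutions $u=u^b$. For small $b$ their mass in $B_1$ is at most $2$ up to time $T$. Their initial value on $B_{7/8}$ is a constant $b'$, which tends to zero. For $1/2\le r\le7/8$ let
\begin{gather*}
K(r,t)=[u_{xx}(\cdot,t)]_{\gamma,B_r},\qquad N(r,t)=\|u(\cdot,t)\|_{C^2(\bar B_r)},\\
F(r)=\esssup_{t<T}\int_{B_r}u_{xx}^2\,dx+\int_0^T\!\!\int_{B_r}u^nu_{5x}^2\,dx\,dt.
\end{gather*}
Interpolation between $L^1$ and $C^{2,\gamma}$, together with the mass bound, gives
\begin{equation}\label{interp}
N(r,t)\le C(1+K(r,t)^\theta),\qquad\theta=\frac3{3+\gamma}<1.
\end{equation}
Let $1/2\le r<\rho\le7/8$ and $\delta=\rho-r$.

\smallskip\noindent\emph{Step 1: the dissipation controls the curvature.}
We claim that
\begin{equation}\label{sys1}
\int_0^TN(r,t)^{n+2}\,dt\le C\delta^{-a}\bigl(T+T^{1-\theta}F(\rho)^\theta\bigr).
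\end{equation}
Let $\Theta$ be given by Theorem \ref{T2} for $I=B_\rho$ and $(t_1,t_2)=(0,T)$. Fix $t\in\mathcal T$ at which the conclusion of that theorem holds. Take $r\le s<s'\le\rho$ and distinct $x,y\in B_s$, and let $d$ and $k$ be as in Theorem \ref{T2}. There are three cases.
\begin{itemize}
\item $k\le\frac12K(s',t)$.
\item $\Lambda d\ge s'-s$. Then (\ref{interp}) and Young's inequality give
$$k\le2d^{-\gamma}N(s',t)\le\tfrac12K(s',t)+C(s'-s)^{-a}.$$
\item $k>\frac12K(s',t)$ and $\Lambda d<s'-s$. Then $B_{\Lambda d}(x)\subset B_{s'}$, and Theorem \ref{T2} gives $k\le C\Theta(t)^{1/(n+2)}$.
\end{itemize}
Taking the supremum over $x$ and $y$, we get
$$K(s,t)\le\tfrac12K(s',t)+C(s'-s)^{-a}+C\Theta(t)^{1/(n+2)}.$$
Since $K(\rho,t)<\infty$, Lemma \ref{A1} gives $K(r,t)\le C\delta^{-a}+C\Theta(t)^{1/(n+2)}$. By (\ref{interp}), $N(r,t)^{n+2}\le C(\delta^{-a}+\Theta(t)^\theta)$. Now (\ref{sys1}) follows from (\ref{weak}).

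\smallskip\noindent\emph{Step 2: the curvature controls the dissipation.}
Choose a cutoff $\varphi$ equal to $1$ on $B_r$ and supported in $B_{r+\delta/4}$, with $j$th derivatives $O(\delta^{-j})$. Take $\zeta=\varphi^6$ in (\ref{locenineq}). The initial term vanishes. Write $N=N(r+\delta/2,t)$ and $X=\int\varphi^6u^nu_{5x}^2\,dx$. By Lemma \ref{static}, the spatial integral in the last term of (\ref{locenineq}) is at most
\begin{multline*}
C\delta^{-3}X^{1/2}\Bigl(\int\varphi^4u^nu_{4x}^2+\int\varphi^2u^nu_{xxx}^2+N^{n+2}\Bigr)^{1/2}\\
\le C\delta^{-a}\bigl(X^{1/2}N^{\frac{n+2}2}+X^{5/6}N^{\frac{n+2}6}\bigr)\le\tfrac12X+C\delta^{-a}N^{n+2}.
\end{multline*}
Therefore
\begin{equation}\label{sys2}
F(r)\le C\delta^{-a}\int_0^TN(r+\delta/2,t)^{n+2}\,dt.
\end{equation}

\smallskip\noindent\emph{Step 3: closing the system.}
Combining (\ref{sys2}), (\ref{sys1}) and Young's inequality, we obtain
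$$F(r)\le\tfrac12F(\rho)+C(\rho-r)^{-a}T.$$
Lemma \ref{A1} gives $F(3/4)\le CT$. Then (\ref{sys1}) gives $\int_0^TN(5/8,t)^{n+2}\,dt\le CT$.

Finally, test the equation with a cutoff equal to $1$ on $B_{1/2}$ and supported in $B_{5/8}$. For $t\le T$,
$$\int_{B_{1/2}}u(x,t)\,dx\le2b'+CF(3/4)^{1/2}\Bigl(\int_0^TN(5/8,s)^n\,ds\Bigr)^{1/2}\le2b'+CT.$$
We let $b\to0$ and take $\tau=\min\{1,\kappa/C\}$.
\end{proof}

\begin{Theorem}\label{T5}
Let $2\le n<5/2$ and let $u_0$ satisfy (\ref{ic}). Then every limit solution satisfies (\ref{fsp}), with a constant depending only on $n$.
\end{Theorem}

\begin{proof}
The proof of Theorem \ref{T4} uses only (R), continuity and conservation of mass. Property (R) is supplied by Lemma \ref{R2}.
\end{proof}

\begin{Remark}
Let $1<n<5/2$, and let $\supp u_0$ lie in an arc of length $L/2$. By Theorem \ref{T3}, the support has advanced by $L/4$ at time $t=CL^{n+6}M^{-n}$. Since $L$ and $M$ are arbitrary, (\ref{fsp}) cannot be improved except for the value of the constant.
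\end{Remark}

\begin{Remark}\label{cauchy}
Let $0<n<5/2$, and let $u_0\in H^2(\R)$ be nonnegative with compact support. The constant in (\ref{fsp}) does not depend on $L$. For large $L$, a limit solution therefore defines a compactly supported solution on $\R\times[0,1]$. We restart the construction at the times $1,2,4,\dots$, enlarging $L$ each time. The increments of the support form a geometric series. The result is a global weak solution of the Cauchy problem which satisfies (\ref{en}) and (\ref{fsp}), and which is $C^2$ in space at almost every time.
\end{Remark}

\section{Appendix A}

The first lemma is the standard absorption lemma; see \cite[Lemma 1.1]{GG}.

\begin{Lemma}\label{A1}
Let $g\ge0$ be bounded on $[r_0,r_1]$, and let $A,B\ge0$ and $a>0$. Suppose that
$$g(r)\le\tfrac12g(\rho)+A(\rho-r)^{-a}+B\qquad\text{for all }r_0\le r<\rho\le r_1.$$
Then $g(r_0)\le C(A(r_1-r_0)^{-a}+B)$, where $C$ depends only on $a$.
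\end{Lemma}

The first inequality below is well known \cite{LV}, and the second is a weighted variant of it.

\begin{Lemma}\label{A2}
Let $v\in C_c^\infty(\R)$ be nonnegative. With integrals taken over $\{v>0\}$,
$$\int\frac{v_x^4}{v^2}\le9\int v_{xx}^2,\qquad\int v^{-1/4}\Bigl(v_{xx}^2+\frac{v_x^4}{v^2}\Bigr)\le C\|v_{xxx}\|_{L^2}\|v_{xx}\|_{L^2}^{1/2}\|v\|_{L^1}^{1/4}.$$
\end{Lemma}

\begin{proof}
We argue with $V=v+c$ and let $c\downarrow0$ at the end. All integrals are over the support of $v$. The first inequality follows from $\int V^{-2}V_x^4=3\int V^{-1}V_x^2V_{xx}$ and the Cauchy--Schwarz inequality.

For the second, put $A=\int V^{-1/4}V_{xx}^2$, $B=\int V^{-9/4}V_x^4$ and $Z=\int V^{-5/4}V_x^2V_{xx}$. Integration by parts gives
$$Z=\tfrac5{12}B,\qquad A=\tfrac14Z-\int V^{-1/4}V_xV_{xxx}.$$
Since $Z\le(AB)^{1/2}$, we get $B\le\frac{144}{25}A$ and $\frac14Z\le\frac35A$. Hence
$$A+B\le C\int V^{-1/4}|V_xV_{xxx}|\le C\|v_{xxx}\|_{L^2}\Bigl(\int\frac{V_x^4}{V^2}\Bigr)^{1/4}\Bigl(\int V\Bigr)^{1/4},$$
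and the first inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLN} J. W. Barrett, S. Langdon, R. N\"urnberg, Finite element approximation of a sixth order nonlinear degenerate parabolic equation, Numer. Math. 96 (2004), 401--434.
\bibitem{BBD} E. Beretta, M. Bertsch, R. Dal Passo, Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation, Arch. Rational Mech. Anal. 129 (1995), 175--200.
\bibitem{B1} F. Bernis, Finite speed of propagation and continuity of the interface for thin viscous flows, Adv. Differential Equations 1 (1996), 337--368.
\bibitem{B2} F. Bernis, Finite speed of propagation for thin viscous flows when $2\le n<3$, C. R. Acad. Sci. Paris S\'er. I 322 (1996), 1169--1174.
\bibitem{B3} F. Bernis, Integral inequalities with applications to nonlinear degenerate parabolic equations, in: Nonlinear Problems in Applied Mathematics, SIAM, 1996, 57--65.
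\bibitem{BF} F. Bernis, A. Friedman, Higher order nonlinear degenerate parabolic equations, J. Differential Equations 83 (1990), 179--206.
\bibitem{BGW} A. L. Bertozzi, G. Gr\"un, T. P. Witelski, Dewetting films: bifurcations and concentrations, Nonlinearity 14 (2001), 1569--1592.
\bibitem{BP} A. L. Bertozzi, M. Pugh, The lubrication approximation for thin viscous films: regularity and long-time behavior of weak solutions, Comm. Pure Appl. Math. 49 (1996), 85--123.
\bibitem{DF} N. De Nitti, J. Fischer, Sharp criteria for the waiting time phenomenon in solutions to the thin-film equation, arXiv:1907.05342.
\bibitem{DLST} N. De Nitti, S. Lisini, A. Segatti, R. Taranets, Existence and finite speed of propagation of solutions for a multi-dimensional fractional thin-film equation, arXiv:2404.03633.
\bibitem{E} S. D. Eidelman, Parabolic Systems, North-Holland, 1969.
\bibitem{FK} J. C. Flitton, J. R. King, Moving-boundary and fixed-domain problems for a sixth-order thin-film equation, European J. Appl. Math. 15 (2004), 713--754.
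\bibitem{GS} L. Giacomelli, A. Shishkov, Propagation of support in one-dimensional convected thin-film flow, Indiana Univ. Math. J. 54 (2005), 1181--1215.
\bibitem{GG} M. Giaquinta, E. Giusti, On the regularity of the minima of variational integrals, Acta Math. 148 (1982), 31--46.
\bibitem{HS} J. Hulshof, A. Shishkov, The thin film equation with $2\le n<3$: finite speed of propagation in terms of the $L^1$-norm, Adv. Differential Equations 3 (1998), 625--642.
\bibitem{King} J. R. King, The isolation oxidation of silicon: the reaction-controlled case, SIAM J. Appl. Math. 49 (1989), 1064--1080.
\bibitem{LL} Z. Li, C. Liu, Propagation of perturbations for a sixth-order thin film equation, Electron. J. Differential Equations 2012, No. 112, 1--18.
\bibitem{LV} P.-L. Lions, C. Villani, R\'egularit\'e optimale de racines carr\'ees, C. R. Acad. Sci. Paris S\'er. I 321 (1995), 1537--1541.
\bibitem{LPN} J. R. Lister, G. G. Peng, J. A. Neufeld, Viscous control of peeling an elastic sheet by bending and pulling, Phys. Rev. Lett. 111 (2013), 154501.
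\bibitem{Liu} C. Liu, Qualitative properties for a sixth-order thin film equation, Math. Model. Anal. 15 (2010), 457--471.
\bibitem{NCS} A. Novick-Cohen, A. Shishkov, The thin film equation with backwards second order diffusion, Interfaces Free Bound. 12 (2010), 463--496.
\bibitem{ST} A. Segatti, R. Taranets, On $\alpha$-entropy solutions of a nonlocal thin film equation: existence and finite speed of propagation, arXiv:2601.19808.
\bibitem{Simon} L. Simon, Schauder estimates by scaling, Calc. Var. Partial Differential Equations 5 (1997), 391--407.
\end{thebibliography}

\end{document}
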